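\documentclass[11pt,letterpaper]{article}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}

\newcommand{\dtw}{\operatorname{dtw}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}

\title{Dynamic Time Warping Without Exchange Arguments:\\ A Short Proof for the Low-Distance Regime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dynamic time warping distance (DTW) compares two strings while allowing each to be stretched by repeating letters. Kuszmaul proved in 2019 that, over any metric space whose non-zero distances are at least one, the DTW of two strings of length $n$ can be computed in time $O(nK)$ whenever it is at most $K$.

We give a short, self-contained proof of this theorem. Earlier proofs depend on lemmas about the shape of optimal solutions, and ours needs none. Because the letters of a run are identical, \emph{every} stretching can be described by repeating only the last letters of runs. Choices then arise only at the ends of runs, and only $O(nK)$ of these choice points can be reached at cost at most $K$.

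We also recover Kuszmaul's $O(n^\epsilon)$-approximation in time $\tilde O(n^{2-\epsilon})$ for well-separated tree metrics of logarithmic depth, with no assumption on the aspect ratio.
\end{abstract}

\section{Introduction}

Dynamic time warping distance (DTW) measures how similar two sequences are when they may have been recorded at different speeds. One stretches the sequences to a common length by repeating letters and adds up the distances between aligned letters. The DTW is the least total that can be obtained. The measure originated in speech recognition \cite{vintsyuk,sakoechiba} and is now a standard tool for time series.

The classical dynamic program takes time $O(n^2)$, and the Strong Exponential Time Hypothesis rules out any polynomial improvement \cite{abw,bk}. Similar strings are easier. Kuszmaul \cite[Theorem 3.3]{kuszmaul} showed that if distinct letters are at distance at least one and $\dtw(x,y)\le K$, then time $O(nK)$ suffices. Boneh, Golan, and Kociumaka \cite{bgk} recently proved that this is essentially optimal under the Orthogonal Vectors Hypothesis.

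We know of two earlier routes to Kuszmaul's theorem.
\begin{itemize}
\item \textbf{Constrained Subproblems: } The original proof compares a number of runs of one string with a number of letters of the other, under the constraint that one final run is not extended. Its recurrence examines which runs an optimal solution extends, and sometimes swaps the roles of the strings. Further lemmas handle empty runs and recover the unconstrained distance. A lower bound in terms of run counts then discards all but $O(nK)$ subproblems.

\item \textbf{Block Boundaries: } Work on run-length encoded strings divides the classical table into blocks, one for each pair of runs, and proves that the interiors of blocks can be skipped. Froese, Jain, Rymar, and Weller \cite[Observation 3.1]{fjrw} do so by rerouting an optimal path inside each block. Nishi et al.\ \cite{nishi} and Gourdel et al.\ \cite{gourdel} use monotonicity of the table within a block, and Boneh et al.\ \cite{bgmw} use a lemma on shortest paths within a block. Computing block boundaries, and pruning with Kuszmaul's run-count bound, gives the theorem. This is the simplest earlier route known to us.
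\end{itemize}

\paragraph*{A Short Proof for the Low-Distance Regime (Section \ref{seclow}) }
The classical table allows any letter to be repeated, so it describes a single stretched string in many ways. We remove this redundancy at the outset by allowing only the last letter of a run to be repeated. This restriction loses no stretched string, optimal or otherwise, so there is nothing to prove about optimal solutions. A cell in the interior of a block now has just one outgoing edge, and skipping it amounts to following a forced move. The proof uses no constrained subproblems, no rerouting or monotonicity lemma, and no block-by-block computation.

Our contribution is this derivation. The cells that we store are the block boundaries of Froese et al.\ \cite{fjrw}. The pruning rule is Kuszmaul's \cite[Lemma A.3]{kuszmaul}, and we reprove it in three sentences. Pruning to a band and doubling its width go back to Ukkonen's algorithm for edit distance \cite{ukkonen}. Our graph can also be viewed as a product of automata, a standard device for string distances \cite{mohri}. In that language, the simplification comes from using deterministic automata where the classical table uses nondeterministic ones.

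\paragraph*{Approximating DTW Over Tree Metrics (Section \ref{secapprox}) }
The main application of the theorem in \cite{kuszmaul} is an $O(n^\epsilon)$-approximation over well-separated tree metrics. We include a short derivation along the original lines, which also removes the assumption that the aspect ratio is at most exponential. The proof of the main theorem does not depend on that section.

\section{Preliminaries}

\paragraph*{Dynamic Time Warping Distance}
Letters come from a metric space $(\Sigma,d)$. We use the definitions and terminology of \cite{kuszmaul}.

\begin{defn}
A \emph{run} of a string is a maximal substring of equal letters. An \emph{expansion} of a string is obtained by lengthening each run by zero or more letters. Equivalently, it is obtained by replacing each letter with one or more copies of itself.
\end{defn}

\begin{defn}
A \emph{correspondence} between $x$ and $y$ consists of expansions $\overline x$ of $x$ and $\overline y$ of $y$ that have the same length. Its \emph{cost} is $\sum_t d(\overline x_t,\overline y_t)$, and $\dtw(x,y)$ is the least cost of a correspondence.
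\end{defn}

\paragraph*{Model of Computation}
We work on a random-access machine in which arithmetic and comparisons take constant time. In Section \ref{seclow}, evaluating $d$ also takes constant time. All algorithms are deterministic.

\section{Computing DTW by Branching Only at the Ends of Runs}\label{seclow}

In this section we prove the main theorem. Assume that distinct letters are at distance at least one, and fix $x,y\in\Sigma^n$ and a real number $K\ge1$.\footnote{For a threshold below one, use $K=1$. Reading the input already takes linear time, so the bounds $O(nK)$ and $O(n\cdot\dtw(x,y))$ in \cite{kuszmaul} are understood to include an additive $O(n)$.}

The classical algorithm finds a cheapest path through an $n\times n$ grid, in which either string may wait at any position while the other advances. We let a string wait only at the end of a run.

\begin{defn}
A \emph{stop} of a string is the last position of one of its runs. The directed graph $G$ has a \emph{cell} $(i,j)$ of weight $d(x_i,y_j)$ for all $1\le i,j\le n$. It has the following edges, whenever the target cell exists:
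\[
\begin{array}{ll}
(i,j)\to(i+1,j+1) & \text{always},\\
(i,j)\to(i,j+1) & \text{if $i$ is a stop of $x$},\\
(i,j)\to(i+1,j) & \text{if $j$ is a stop of $y$}.
\end{array}
\]
The cell $(i,j)$ is a \emph{fork} if $i$ is a stop of $x$ or $j$ is a stop of $y$.
\end{defn}

A sequence of cells $(i_1,j_1),\ldots,(i_\ell,j_\ell)$ \emph{spells} the strings $x_{i_1}\cdots x_{i_\ell}$ and $y_{j_1}\cdots y_{j_\ell}$, and its weight is the sum of the weights of its cells. A path from $(1,1)$ to $(n,n)$ is called \emph{complete}.

Let $\rho(i)$ and $\sigma(j)$ be the numbers of runs in $x_1\cdots x_i$ and $y_1\cdots y_j$, respectively. The \emph{band} is the set of cells
\[
B=\{(i,j) : |\rho(i)-\sigma(j)|\le 2K\}.
\]

\begin{ex}
Let $x=a^{n-1}b$ and $y=ab^{n-1}$, an example from \cite{kuszmaul}. The stops of $x$ are $n-1$ and $n$, and the stops of $y$ are $1$ and $n$. The complete path $(1,1),\ldots,(n-1,1),(n,2),\ldots,(n,n)$ has weight zero. It strays far from the main diagonal, but $\rho(i)=\sigma(j)$ all along it. The band contains all $n^2$ cells, of which only $4n-4$ are forks.
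\end{ex}

\begin{lem}\label{lempaths}
The least weight of a complete path is $\dtw(x,y)$.
\end{lem}
\begin{proof}
A complete path spells a correspondence whose cost is the weight of the path. Conversely, take any correspondence. A run that has been lengthened by $t$ letters can be spelled by visiting its positions in order and then waiting $t$ more steps at its stop. Doing this in both strings spells the correspondence by a sequence of cells from $(1,1)$ to $(n,n)$, in which each step follows an edge or stays in the same cell. Dropping the repeated cells leaves a complete path of no greater weight.
\end{proof}

\begin{lem}\label{lemband}
Every complete path of weight at most $K$ lies in $B$.
\end{lem}
\begin{proof}
The part of the path that ends at $(i,j)$ spells two strings of equal length, with $\rho(i)$ and $\sigma(j)$ runs. These strings differ in at most $K$ positions, because each difference costs at least one. Changing one letter of a string changes its number of runs by at most two, so $|\rho(i)-\sigma(j)|\le2K$.
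\end{proof}

\begin{thm}\label{thmmain}
Let $x,y\in\Sigma^n$, where all non-zero distances in $\Sigma$ are at least one, and let $K\ge1$. There is a dynamic program that runs in time $O(nK)$ and returns a value that is at least $\dtw(x,y)$, with equality if $\dtw(x,y)\le K$. In particular, the value exceeds $K$ whenever $\dtw(x,y)>K$.
\end{thm}
\begin{proof}
Let $F(i,j)$ be the least weight of a path from $(i,j)$ to $(n,n)$ that lies in $B$. It is $\infty$ if there is no such path, as happens for every $(i,j)\notin B$. We return $F(1,1)$, which has the required properties by Lemmas \ref{lempaths} and \ref{lemband}.

For $(i,j)\in B$, let $m\ge0$ be the least integer for which $(i+m,j+m)$ is a fork. Then
\[
F(i,j)=
\begin{cases}
m\cdot d(x_i,y_j)+F(i+m,j+m) & \text{if } m>0,\\[4pt]
d(x_i,y_j)+\min\limits_{(i,j)\to(i',j')}F(i',j') & \text{if } m=0,
\end{cases}
\]
where the minimum is taken to be $0$ at the final cell $(n,n)$. The second line chooses the first edge of the path. The first line holds because the next $m$ steps are forced. They stay within the same two runs, so they change neither the cell weight nor membership in $B$.

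We evaluate $F(1,1)$ recursively and store its intermediate values only at forks in $B$. The recursion terminates because $i+j$ increases. One scan of the strings gives $\rho$, $\sigma$, and the stop of the run containing each position. After that, $m$ and membership in $B$ can be found in constant time.

We use two tables. A fork $(i,j)\in B$ is stored in entry $(i,\rho(i)-\sigma(j))$ of the first if $j$ is a stop of $y$, and in entry $(j,\rho(i)-\sigma(j))$ of the second otherwise. A stop is determined by the number of its run, so no two forks share an entry. The tables have at most $2n(4K+1)$ entries in total. Each stored fork is evaluated once and makes at most three calls, each of which leaves $B$ or reaches a fork after at most one jump. The running time is therefore $O(nK)$.
\end{proof}

\begin{cor}
Under the same assumption on $\Sigma$, one can compute $\dtw(x,y)$ in time $O(n+n\cdot\dtw(x,y))$.
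\end{cor}
\begin{proof}
Apply Theorem \ref{thmmain} with $K=1,2,4,\ldots$ until the returned value is at most $K$. This first happens when $K\ge\dtw(x,y)$, and the value is then exact. The running times form a geometric series, and the last $K$ is at most $\max(1,2\dtw(x,y))$.
\end{proof}

The argument uses only that $d$ is non-negative and that $d(a,b)\ge1$ for $a\ne b$. It does not need symmetry or the triangle inequality. It also applies to non-empty strings of different lengths at most $n$, with $(|x|,|y|)$ as the final cell.

\section{Approximating DTW Over Tree Metrics of Any Aspect Ratio}\label{secapprox}

In this section we deduce the approximation theorem \cite[Theorem 4.2]{kuszmaul} from Theorem \ref{thmmain}. Merging nearby letters and binary searching over the scale are ideas from \cite{kuszmaul}, and the merging step also appears in \cite{bckwy}. We search only among weights that occur in the input, much as \cite{kuszmaul} does for edit distance.

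\begin{defn}
Let $\Sigma$ be the vertex set of a rooted tree whose edge weights are positive and do not increase away from the root. The associated \emph{well-separated tree metric} takes $d(a,b)$ to be the largest weight on the path from $a$ to $b$, with $d(a,a)=0$.
\end{defn}

We assume that the tree is given by parent pointers. If its depth is $O(\log n)$, then $d$ can be evaluated in time $O(\log n)$.

\begin{thm}
Let $0<\epsilon<1$, and let $\Sigma$ be a well-separated tree metric of depth $O(\log n)$. Given $x,y\in\Sigma^n$, one can compute in time $O(n^{2-\epsilon}\log^2n)$ a number $L$ such that $L\le\dtw(x,y)\le3n^\epsilon L$.
\end{thm}
\begin{proof}
Set $K=n^{1-\epsilon}$. Let $w_1<\cdots<w_M$ be the weights that occur on the paths from the letters of $x$ and $y$ to the root, so that $M=O(n\log n)$. Put $w_0=0$ and $w_{M+1}=\infty$. For $1\le k\le M+1$, move every letter of $x$ and $y$ up the tree as far as possible along edges lighter than $w_k$. Let $D_k$ be the DTW of the two resulting strings.

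Two letters at distance less than $w_k$ move to the same vertex. Any other two letters keep their distance, since the path between them changes only in edges lighter than $w_k$. Thus $D_k$ is the least cost of a correspondence between $x$ and $y$ when all distances below $w_k$ are counted as zero. Each such distance is at most $w_{k-1}$. Moreover, the least cost is attained by a correspondence of length less than $2n$, by Lemma \ref{lempaths} applied to the moved strings. (That lemma uses only $d\ge0$.) Hence
\begin{equation}\label{eqsandwich}
D_k\le\dtw(x,y)\le D_k+2nw_{k-1}.
\end{equation}

Call $k$ \emph{good} if $D_k\le Kw_k$, and \emph{bad} otherwise. For $1\le k\le M$, distinct moved letters are at distance at least $w_k$. So Theorem \ref{thmmain}, applied to these letters with the metric $d/w_k$, decides in time $O(nK\log n)$ whether $k$ is good, and computes $D_k$ if it is. The index $M+1$ is good, with $D_{M+1}=0$. We declare the index $0$ bad.

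Binary search, maintaining a bad lower end and a good upper end, finds in $O(\log n)$ tests a good $k$ such that $k-1$ is bad. Return $L=\max(D_k,Kw_{k-1})$. If $k=1$ then $Kw_{k-1}=0$, and otherwise $Kw_{k-1}<D_{k-1}\le\dtw(x,y)$. Together with \eqref{eqsandwich}, this gives
\[
L\le\dtw(x,y)\le(1+2n/K)\,L\le3n^\epsilon L.
\]
Sorting the weights and moving the letters take $O(n\log^2n)$ time in total, which is within the stated bound.
\end{proof}

\end{document}
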